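\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\e}{\epsilon}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Total Entropy Production in the Small-Mass Limit of Langevin-Kramers Dynamics: The Sharp Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Langevin-Kramers dynamics with a temperature gradient, matrix drag, and magnetic field. Birrell proved that the mean entropy produced in the environment converges as the mass $m$ tends to zero, with error $O(m^\delta)$ for every $\delta<1/2$. The entropy of the particle, and hence the total entropy production, was treated formally. Under the same hypotheses, we prove convergence of all three quantities with error $O(m+\delta_m)$. Here $\delta_m=O(m^{1/2})$ is an explicit initial slip, which vanishes for centered initial velocities and can always be removed by shifting the overdamped initial condition. Both terms in the error are sharp. Point-mass initial data are allowed, and for confining drifts the error per unit time is uniform in time. We also show that, for any magnetic field, the anomaly is positive wherever the temperature gradient is nonzero. The main tool is a smoothing estimate for the Kramers equation that is uniform in the mass.
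\end{abstract}

\section{Introduction}

A particle of mass $m$ in a fluid is described, in the most basic model, by
\begin{align}
m\ddot q_t=-\gamma\dot q_t+\sigma\dot W_t.
\end{align}
For small $m$ one replaces this by a first-order, overdamped, equation. The replacement has been justified for particle paths in considerable generality \cite{HMVW,BW1}. It fails for entropy production when the temperature varies in space. The velocity then carries heat from warm to cold regions, and the entropy produced in this way survives the limit $m\to0$. This entropy anomaly was found by formal expansion in \cite{CBEA}; see also \cite{Ge,MEA}.

Total entropy production has two parts. The entropy produced in the environment is a functional of the path, and Birrell \cite{B} found the limit of its mean by homogenization. The entropy of the particle is a nonlinear function of the phase-space density, which convergence in distribution does not control. In this paper we obtain an expansion of that density in a strong norm, and use it to find the limits of both parts with the optimal error.

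\subsection{Background and Previous Results}

We use the model of \cite{B}. Let $\e=\sqrt m$, and let $z^m_t=\e\dot q^m_t$ be the scaled velocity. The process $x^m_t=(q^m_t,z^m_t)\in\mathbb R^n\times\mathbb R^n$ solves
\begin{align}\label{SDE}
dq^m_t=\e^{-1}z^m_t\,dt,\qquad dz^m_t=\left(-\e^{-2}\tg z^m_t+\e^{-1}F\right)dt+\e^{-1}\sigma\,dW_t,
\end{align}
with coefficients evaluated at $(t,q^m_t)$. In terms of a symmetric drag matrix $\gamma$, a vector potential $\psi$, a potential $V$, and an external force $\tilde F$,
\begin{align}
\tg_{ik}=\gamma_{ik}-(\partial_i\psi_k-\partial_k\psi_i),\qquad F=-\partial_t\psi-\nabla V+\tilde F.
\end{align}
The symbols $\nabla$ and $\partial_i$ refer to $q$ unless marked otherwise. The temperature $\theta(t,q)=1/\beta(t,q)$ is defined by the fluctuation-dissipation relation $\sigma\sigma^T=2\theta\gamma$.

Write $M=\tg^{-1}$. The overdamped process solves the It\^o equation
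\begin{align}\label{limit_SDE}
dq_t=b\,dt+M\sigma\,dW_t,\qquad b_i=(MF)_i+\theta\,\partial_kM_{ik},
\end{align}
where repeated indices are summed. Its density $\rho$ and current $j$ satisfy
\begin{align}\label{FP0}
\partial_t\rho+\nabla\cdot j=0,\qquad j=M\left(F\rho-\nabla(\theta\rho)\right).
\end{align}
Let $S^{env,m}_{s,t}$ and $S^{env,0}_{s,t}$ be the entropies that the two systems produce in the environment during $[s,t]$; see Section \ref{sec:background}. Define
\begin{align}
\Theta_{s,t}&=\frac n2E\left[\ln\frac{\beta(t,q_t)}{\beta(s,q_s)}\right],\\
\alpha&=\beta^{-3}\,\nabla\beta\cdot\int_0^\infty\left(\frac12\Tr(\Gamma_y\Gamma_y^T)\,\Gamma_y+\Gamma_y\Gamma_y^T\Gamma_y\right)dy\;\nabla\beta,\qquad\Gamma_y=e^{-y\tg}.\label{alpha}
\end{align}
In this notation, the main result of \cite{B} reads as follows.

\begin{theorem}[{\cite[Theorem 3]{B}}]\label{thm:old}
Under Assumption B1 of \cite{B}, for $0<s\le t$ and $0<\delta<1/2$,
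\begin{align}
E[S^{env,m}_{s,t}]=E[S^{env,0}_{s,t}]+\Theta_{s,t}+\int_s^tE[\alpha(r,q_r)]\,dr+O(m^\delta).
\end{align}
\end{theorem}

The form of $\alpha$ given in \cite{B} turns into \req{alpha} after one integration by parts in $y$, since $\frac d{dy}\Tr(\Gamma_y\Gamma_y^T)=-2\Tr(\Gamma_y\gamma\Gamma_y^T)$. Section 5.2 of \cite{B} argues formally that the entropy of the particle cancels $\Theta_{s,t}$.

Limits of thermodynamic path functionals in related multiscale models are studied in \cite{GJJ,Lim}. Xie and Zhang \cite{XZ} prove convergence of the joint law of position and scaled velocity uniformly in time, extending \cite{BW2} and allowing unbounded coefficients. Their error is at best $O(m^{1/2})$ and concerns fixed test functions. They apply it to a rescaled entropy production rate, and describe the free energy formally. The pathwise error $q^m_t-q_t$ has exact order $m^{1/2}$ \cite{LXYZ}, so a better rate has to come from cancellation. For strong diffusion limits of kinetic equations at constant temperature, see \cite{Bl,CJ}.

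\subsection{Summary of Results}

Define the initial slip $\delta_m$ and the error $\Delta_m$ by
\begin{align}\label{slip}
\delta_m=\left\|E\left[q^m_0+\sqrt m\,M(0,q^m_0)z^m_0-q_0\,\middle|\,q_0\right]\right\|_{L^2},\qquad\Delta_m=m+\delta_m.
\end{align}
Our hypotheses, listed in Appendix \ref{app:assump}, follow from those of Theorem \ref{thm:old}. They always give $\Delta_m=O(m^{1/2})$. One has $\Delta_m=O(m)$ in each of the following cases:
\begin{enumerate}
\item $q^m_0=q_0$ and the initial velocity $\dot q^m_0$ is bounded independently of $m$;
\item $q^m_0=q_0$ and $E[z^m_0|q_0]=0$, as for a Maxwellian velocity at any temperature;
\item the underdamped initial data are arbitrary, and the overdamped process is started from $q_0=q^m_0+\sqrt m\,M(0,q^m_0)z^m_0$.
\end{enumerate}
Shifts of this kind are familiar from formal adiabatic elimination \cite{HL}.

Our main result, Theorem \ref{thm:main}, replaces the error in Theorem \ref{thm:old} by $O(\Delta_m)$ and proves the predicted cancellation with the same error. In the three cases above, the total entropy production therefore satisfies
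\begin{align}
E[S^{tot,m}_{s,t}]=E[S^{tot,0}_{s,t}]+\int_s^tE[\alpha(r,q_r)]\,dr+O(m).
\end{align}
The initial law need not have a density. If $b$ is confining, the constant grows at most linearly in $t-s$.

Section \ref{sec:anomaly} gives two-sided bounds on $\alpha$ for an arbitrary magnetic field. Section \ref{sec:sharp} shows that neither term of $\Delta_m$ can be improved. The technical core is Lemma \ref{lem:smooth}, which bounds a solution of the Kramers equation in weighted $L^2$, uniformly in $m$, in terms of a negative Sobolev norm of its position marginal.

\section{Background: Entropy Production and Local Equilibrium}\label{sec:background}

We use the entropy functionals of \cite{B}. After the terms containing $\beta V$ are combined by the chain rule, the underdamped formula in Section 4 of that paper becomes
\begin{align}\label{Senv}
S^{env,m}_{s,t}=-\left[\frac\beta2|z^m_r|^2\right]_{r=s}^{r=t}+\frac12\int_s^t\partial_r\beta\,|z^m_r|^2dr+\frac1\e\int_s^tz^m_r\cdot\left(\frac12|z^m_r|^2\nabla\beta+\beta F\right)dr.
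\end{align}
By \req{FP0} and integration by parts, the overdamped formula in its Section 5.1 becomes
\begin{align}\label{Senv0}
E[S^{env,0}_{s,t}]=\int_s^t\!\!\int j\cdot(\beta F+\nabla\ln\beta)\,dq\,dr.
\end{align}
Let $p^m_t$ be the density of $x^m_t$, which exists for $t>0$ by Lemma \ref{lem:density}. The entropy changes of the particle are
\begin{align}
E[S^{part,m}_{s,t}]=-\left[\int p^m_r\ln p^m_r\,dx\right]_{r=s}^{r=t},\qquad E[S^{part,0}_{s,t}]=-\left[\int\rho_r\ln\rho_r\,dq\right]_{r=s}^{r=t}.
\end{align}
For both systems, $S^{tot}=S^{env}+S^{part}$.

The generator of \req{SDE} is $\cG=\e^{-2}L+\e^{-1}A$, where
\begin{align}
L=\theta\gamma:\nabla_z^2-\tg z\cdot\nabla_z,\qquad A=z\cdot\nabla+F\cdot\nabla_z.
\end{align}
The invariant density of $L$ is $h=(\beta/2\pi)^{n/2}e^{-\beta|z|^2/2}$, and we write $\overline P=\int Ph\,dz$. The adjoint $L^\dagger$ of $L$ in $L^2(h\,dz)$ is obtained by transposing $\tg$. The cubic
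\begin{align}
\phi=\tfrac12\left(|z|^2-(n+2)\theta\right)z\cdot\nabla\beta
\end{align}
is orthogonal in $L^2(h\,dz)$ to all polynomials of lower degree. Let $\xi$ be the odd cubic with $-L^\dagger\xi=\phi$; see Appendix \ref{app:cell}. Since $\tg\,\overline{z\xi}=-\overline{\xi Lz}=\overline{z\phi}=0$, it has the same orthogonality property.

Let $\zeta_y$ be the stationary process generated by $L$ at fixed $(t,q)$. It is Gaussian, with $E[\zeta_y\zeta_0^T]=\theta\Gamma_y$. Wick's formula shows that $E[\phi(\zeta_y)\phi(\zeta_0)]$ is the integrand of \req{alpha}. Integrating in $y$ gives
\begin{align}\label{GK}
\alpha=\overline{\phi\xi}.
\end{align}

\section{Small-mass Limit of the Entropy Production}\label{sec:limit}

From now on Assumption \ref{assump:main} is in force. We fix $0<s_0<T$, where $T=\infty$ is allowed if the confinement condition, Assumption \ref{assump:conf}, also holds. We take $m\le1$ sufficiently small. Constants may depend on $s_0$, $T$, the exponents in a statement, and the bounds in the assumptions. They do not depend on $m$ or on the times considered. Since $s_0$ and finite $T$ are arbitrary, we use earlier estimates on larger time intervals without comment. We write $\br x=(1+|x|^2)^{1/2}$, and $\|\cdot\|_\nu$ denotes a spatial $L^\nu$ norm.

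The first two terms in the expansion of the density are
\begin{align}
p^{(0)}=\rho h,\qquad p^{(1)}=(\beta z\cdot j+\rho\xi)h.
\end{align}
The following theorem is proved in Appendix \ref{app:homog}.

\begin{theorem}\label{thm:density}
Let $s_0\le s\le t<T$. For every $\ell\ge1$,
\begin{align}\label{strong}
\left\|\br x^\ell\left(p^m_t-p^{(0)}_t-\e p^{(1)}_t\right)\right\|_2\le C\Delta_m.
\end{align}
If $P$ is an odd cubic polynomial in $z$ whose coefficients are bounded functions of $(t,q)$, then
\begin{align}\label{odd}
\int_s^t\left|\int P\left(\e^{-1}p^m_r-p^{(1)}_r\right)dx\right|dr\le C(1+t-s)\Delta_m.
\end{align}
\end{theorem}

We now state and prove the main result.

\begin{theorem}\label{thm:main}
For $s_0\le s\le t<T$,
\begin{align}
\left|E[S^{env,m}_{s,t}]-E[S^{env,0}_{s,t}]-\Theta_{s,t}-\int_s^tE[\alpha(r,q_r)]\,dr\right|&\le C(1+t-s)\Delta_m,\label{main_env}\\
\left|E[S^{part,m}_{s,t}]-E[S^{part,0}_{s,t}]+\Theta_{s,t}\right|&\le C\Delta_m.\label{main_part}
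\end{align}
Moreover, local equilibrium holds in relative entropy:
\begin{align}\label{rel_ent}
0\le\int p^m_t\ln\frac{p^m_t}{\rho_th_t}\,dx\le C\Delta_m.
\end{align}
\end{theorem}

\begin{proof}
Set $R_1=p^m-p^{(0)}-\e p^{(1)}$. By \req{strong} and the Cauchy-Schwarz inequality, $\|\br x^2R_1\|_1\le C\Delta_m$. Since $p^{(1)}$ is odd in $z$, it follows that
\begin{align*}
E[\beta|z^m_r|^2]=n+O(\Delta_m),\qquad E[\partial_r\beta\,|z^m_r|^2]=n\int\rho\,\partial_r\ln\beta\,dq+O(\Delta_m).
\end{align*}
The last integrand in \req{Senv} is $P=\phi+z\cdot(\beta F+\frac{n+2}2\nabla\ln\beta)$. Orthogonality and \req{GK} give
\begin{align*}
\int Pp^{(1)}dz=\rho\alpha+j\cdot\left(\beta F+\tfrac{n+2}2\nabla\ln\beta\right).
\end{align*}
Now \req{main_env} follows from \req{odd}, \req{Senv0}, and the identity
\begin{align*}
\Theta_{s,t}=\frac n2\int_s^t\!\!\int\left(\rho\,\partial_r\ln\beta+j\cdot\nabla\ln\beta\right)dq\,dr.
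\end{align*}

Next fix a time in $[s_0,T)$. Lemma \ref{lem:rho} gives $|\ln p^{(0)}|\le C\br x^2$ and $\int(p^{(1)})^2/p^{(0)}dx\le C$. Let $\Phi(y)=y\ln(1+y)$ for $y\ge0$. This function is increasing, with $\Phi(y)\le y^2$ and $\Phi(2y)\le4\Phi(y)$. Also $(1+y)\ln(1+y)-y\le2\Phi(|y|)$ for $y\ge-1$. Taking $y=(\e p^{(1)}+R_1)/p^{(0)}$, we find
\begin{align*}
p^m\ln\frac{p^m}{p^{(0)}}-p^m+p^{(0)}&\le8\e^2\frac{(p^{(1)})^2}{p^{(0)}}+8|R_1|\ln\left(1+\frac{|R_1|}{p^{(0)}}\right)\\
&\le8\e^2\frac{(p^{(1)})^2}{p^{(0)}}+8R_1^2+C\br x^2|R_1|.
\end{align*}
Integration proves \req{rel_ent}. By parity, $\int p^{(1)}\ln p^{(0)}dx=0$. Hence
\begin{align*}
\int p^m\ln p^m\,dx-\int p^{(0)}\ln p^{(0)}dx=\int p^m\ln\frac{p^m}{p^{(0)}}\,dx+\int R_1\ln p^{(0)}dx=O(\Delta_m).
\end{align*}
Finally, $\int p^{(0)}\ln p^{(0)}dx=\int\rho\ln\rho\,dq+\frac n2\int\rho\ln\frac\beta{2\pi e}\,dq$. Subtracting the values at $s$ and $t$ gives \req{main_part}.
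\end{proof}

\section{Entropy Anomaly}\label{sec:anomaly}

Adding \req{main_env} and \req{main_part} identifies the anomaly as a difference of total entropy productions.

\begin{corollary}\label{cor:total}
For $s_0\le s\le t<T$,
\begin{align}
\left|E[S^{tot,m}_{s,t}]-E[S^{tot,0}_{s,t}]-\int_s^tE[\alpha(r,q_r)]\,dr\right|\le C(1+t-s)\Delta_m.
\end{align}
\end{corollary}

Under Assumption \ref{assump:conf} one may divide by $t$ and let $t\to\infty$ at fixed $m$. The formula therefore also holds for long-time averages, with error $O(\Delta_m)$.

The sign of the anomaly was determined in \cite{B} for zero magnetic field, and for a uniform field with scalar drag. The representation \req{GK} settles the general case. The comparison with $\alpha_0$ below uses the standard fact that an antisymmetric perturbation lowers a Green-Kubo integral; see, for example, \cite{Pav}.

\begin{proposition}
Fix $(t,q)$. Let $\lambda$ be the smallest eigenvalue of $\gamma$, and let $\alpha_0$ be given by \req{alpha} with $\gamma$ in place of $\tg$. Then
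\begin{align}
\frac{(n+2)\lambda}{6\|\tg\|^2}\,\frac{|\nabla\beta|^2}{\beta^3}\le\alpha\le\alpha_0\le\frac{n+2}{6\lambda}\,\frac{|\nabla\beta|^2}{\beta^3}.
\end{align}
\end{proposition}

\begin{proof}
Identify the cubics orthogonal to all lower-degree polynomials with their symmetric tensors of leading coefficients. This is an isometry from $L^2(h\,dz)$, up to a constant factor. On this space $-L^\dagger$ is the sum of three operators, each applying $\tg$ to one index. Its norm is therefore at most $3\|\tg\|$. Its symmetric part $S$ is obtained by replacing $\tg$ with $\gamma$, so $S\ge3\lambda$. Thus
\begin{align*}
\alpha=\overline{\xi S\xi}\ge3\lambda\overline{\xi^2}\ge\frac\lambda{3\|\tg\|^2}\overline{\phi^2},\qquad\alpha^2=\left(\overline{\phi\xi}\right)^2\le\overline{\phi S^{-1}\phi}\;\overline{\xi S\xi}=\alpha_0\alpha,\qquad\alpha_0\le\frac{\overline{\phi^2}}{3\lambda}.
\end{align*}
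The integrand of \req{alpha} at $y=0$ gives $\overline{\phi^2}=\frac{n+2}2\beta^{-3}|\nabla\beta|^2$.
\end{proof}

\section{Sharpness of the Rate}\label{sec:sharp}

In both examples $n=1$, $\beta=\tg=1$, and $0<s<t$. Both satisfy the hypotheses of Theorem \ref{thm:old} on bounded time intervals.

First take $F(t,q)=t$ and $q^m_0=z^m_0=q_0=0$, so that $\delta_m=0$. The process is Gaussian. Up to exponentially small terms,
\begin{align*}
E[z^m_t]=\e(t-m),\quad\mathrm{Var}(z^m_t)=1,\quad\mathrm{Cov}(q^m_t,z^m_t)=\e,\quad\mathrm{Var}(q^m_t)=2t-3m.
\end{align*}
The covariance matrix has determinant $2t-4m$, and we obtain
\begin{align*}
E[S^{env,m}_{s,t}]-E[S^{env,0}_{s,t}]&=-m(t^2-s^2)+O(m^2),\\
E[S^{part,m}_{s,t}]-E[S^{part,0}_{s,t}]&=m(s^{-1}-t^{-1})+O(m^2).
\end{align*}
So $m$ cannot be replaced by $o(m)$ in \req{main_env}, \req{main_part}, or Corollary \ref{cor:total}.

Next take $F=-V'$ with $V=\cos q$. If $q_0=y$, then $E[S^{env,0}_{s,t}]=G(y)$, where $G=(e^{s\cL}-e^{t\cL})V$ and $\cL=\partial_q^2-V'\partial_q$. On the circle, $\cL$ is self-adjoint in $L^2(e^{-V}dq)$ and its kernel consists of the constants. Hence the smooth function $G$ is not constant. Choose $y$ with $G'(y)\ne0$, and let $q^m_0=y$ and $z^m_0=1$. Theorem \ref{thm:main}, applied with overdamped initial point $y+\sqrt m$, gives
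\begin{align*}
E[S^{env,m}_{s,t}]=G(y+\sqrt m)+O(m)=G(y)+\sqrt m\,G'(y)+O(m).
\end{align*}
For $q_0=y$ the error therefore has exact order $\delta_m=\sqrt m$. In particular, Theorem \ref{thm:old} as stated holds at the endpoint $\delta=1/2$ and fails for every larger exponent.

\section{Conclusion}

Under the hypotheses of \cite{B}, the mean total entropy production converges to its overdamped value plus a nonnegative anomaly. The optimal error is of order $m$ once the initial slip is accounted for, although the paths converge only at order $m^{1/2}$. The restriction $s>0$ cannot be dropped, since the initial entropy of the particle may be $-\infty$. As in \cite{B}, the force is assumed bounded; we have not treated unbounded forces.

\appendix

\section{Assumptions}\label{app:assump}

\begin{assumption}\label{assump:main}
Items 1--3 hold on every bounded time interval, with derivatives taken in the weak sense.
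\begin{enumerate}
\item $\gamma\ge\lambda I$ for some $\lambda>0$, $\sigma$ is Lipschitz, and $\sigma\sigma^T=2\theta\gamma$.
\item The functions $\beta$, $\theta$, $\nabla\beta$, $\partial_t\beta$, $\tg$, $\nabla\tg$, $\nabla^2\tg$, $\partial_t\tg$, $\partial_t\nabla\tg$, $F$, and $\nabla F$ are bounded.
\item The functions $\nabla^2\beta$, $\nabla^3\beta$, $\partial_t\nabla\beta$, $\partial_t^2\beta$, $\partial_tF$, and $\nabla(\partial_iF_k-\partial_kF_i)$ are polynomially bounded in $q$.
\item The initial data are independent of $W$, and for every $k$,
\begin{align*}
\sup_{0<m\le1}E\left[|x^m_0|^k+m^{-k/2}|q^m_0-q_0|^k\right]<\infty.
\end{align*}
Here $q_0$ is allowed to depend on $m$.
\end{enumerate}
\end{assumption}

All of this follows from Assumption B1 of \cite{B}, which includes the list in Appendix A of that paper. The only bounds that are not read off directly are those on $\nabla\beta$ and $\partial_t\beta$. They follow from $\beta=2\Tr\gamma/\Tr(\sigma\sigma^T)$, because $\gamma$ and $\sigma$ are there bounded and Lipschitz in $(t,q)$, and $\sigma\sigma^T$ is uniformly positive.

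The next assumption is needed only for $T=\infty$.

\begin{assumption}\label{assump:conf}
The bounds in Assumption \ref{assump:main} are uniform in $t\ge0$. There is $c>0$ such that $b(t,q)\cdot q\le-c|q|$ for all $t$ and all $q$ outside a fixed ball.
\end{assumption}

\section{The Cell Problem and Preliminary Estimates}\label{app:cell}

\subsection{Polynomial Correctors}

All polynomials below are polynomials in $z$ of bounded degree, with coefficients depending on $(t,q)$. We write $|P|_*$ for the sum of the absolute values of the coefficients. We call $P$ centered if $\overline P=0$; odd polynomials are centered.

The operators $L$ and $L^\dagger$ preserve parity and do not raise the degree. They satisfy
\begin{align*}
-\overline{PLP}=-\overline{PL^\dagger P}=\theta\,\overline{\nabla_zP\cdot\gamma\nabla_zP}.
\end{align*}
They are therefore invertible on centered polynomials. The map $P\mapsto L^{-1}(P-\overline P)$ acts on coefficients by a matrix that is smooth in $(\beta,\tg)$, and these parameters stay in a compact set. The same holds for $L^\dagger$.

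Set $DR=\nabla_zR+\beta zR$. The formal adjoint of $\cG$ is $\cG^*=\e^{-2}L^*-\e^{-1}A$, where
\begin{align}\label{Lstar}
L^*R=\nabla_z\cdot(\theta\gamma DR)+(\tg-\gamma)z\cdot DR,\qquad L^*(Ph)=hL^\dagger P.
\end{align}
Solving the cell problem with $\tg=I$ shows that each centered $P$ has a polynomial vector field $\Psi$, of lower degree, such that
\begin{align}\label{ibp}
Ph=\nabla_z\cdot(\Psi h),\qquad|\Psi|_*\le C|P|_*,\qquad\int PR\,dz=-\int\Psi\cdot DR\,dz.
\end{align}

We will use perturbed test functions; see \cite{PS}. Given $u(t,q)$, let $v=M^T\nabla u$. The generator of \req{limit_SDE} is then $\cL u=F\cdot v+\theta\nabla\cdot v$. Let $\tilde v(t,q)$ be another vector field, and put
\begin{align}\label{U}
U=u+\e v\cdot z+\e^2\chi_{ik}\partial_i\tilde v_k,\qquad\chi_{ik}=-L^{-1}(z_iz_k-\theta\delta_{ik}).
\end{align}
Since $L(v\cdot z)=-z\cdot\nabla u$, we have
\begin{align}\label{GU}
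(\partial_t+\cG)U=(\partial_t+\cL)u+\e Q+\e^2(\partial_t\chi_{ik})\partial_i\tilde v_k,
\end{align}
where $Q$ is the centered polynomial
\begin{align}\label{Q}
Q=\e^{-1}(z_iz_k-\theta\delta_{ik})\partial_i(v_k-\tilde v_k)+\partial_tv\cdot z+A(\chi_{ik}\partial_i\tilde v_k)+\e\chi_{ik}\partial_t\partial_i\tilde v_k.
\end{align}

\subsection{Moments}

\begin{lemma}\label{lem:mom}
For every $k$ and $0\le r\le t<T$, we have $E[\br{x^m_t}^k]\le C$ and $E[\br{q_t}^k|q_r]\le C\br{q_r}^k$. The first constant depends on the initial data only through their moments.
\end{lemma}

\begin{proof}
The inequality $\cG\br z^k\le\e^{-2}(C-c\br z^k)$ bounds the moments of $z^m_t$. Take $u=\br q$ and $\tilde v=v$ in \req{U}, and let $\Lambda=U+\e^{5/2}\br z^3$. Then $|\Lambda-\br q|\le C\e\br z^3$. For small $\e$, \req{GU} gives
\begin{align}\label{drift}
(\partial_t+\cG)\Lambda\le\cL\br q+\e^{1/2}(C-c\br z^3)\le C.
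\end{align}
The martingale part $N_t$ of $\Lambda_t=\Lambda(t,x^m_t)$ has quadratic variation growing at rate at most $C\br{z^m_t}^4$. By the Burkholder-Davis-Gundy inequality, its oscillation over an interval of length $\tau$ has $k$th moment at most $C\tau^{k/2}$. This proves the first bound for $T<\infty$.

Suppose Assumption \ref{assump:conf} holds. If $\Lambda$ is large, then so is either $|q|$ or $\e^{1/2}\br z^3$. By \req{drift}, the drift is thus at most $-c$ whenever $\Lambda$ exceeds some constant $\Lambda_*$. Considering the last time before $t$ at which $\Lambda\le\Lambda_*$, we get
\begin{align*}
\Lambda_t\le\max(\Lambda_0,\Lambda_*)+\sup_{r\le t}\left(N_t-N_r-c(t-r)\right).
\end{align*}
Let $X_i=\sup_{t-r\le2^{i+1}}|N_t-N_r|$. The range $2^i\le t-r\le2^{i+1}$ contributes at most
\begin{align*}
E[(X_i-c2^i)_+^k]\le(c2^i)^{-k-2}E[X_i^{2k+2}]\le C2^{-i}
\end{align*}
to the $k$th moment of the supremum, and the range $t-r\le1$ contributes at most $C$. Summing gives the first bound. The same argument with $\Lambda=\br q$ applies to the overdamped process.
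\end{proof}

\subsection{Regularity of the Overdamped System}

We have $\cL=a:\nabla^2+b\cdot\nabla$, where $a=\theta(M+M^T)/2$ is bounded, uniformly elliptic, and Lipschitz, and $b$ is bounded and Lipschitz in $q$. The $W^{1,2}_\nu$ norm of $f$ is the sum of the space-time $L^\nu$ norms of $f$, $\nabla f$, $\nabla^2f$, and $\partial_tf$. We use two classical facts.

\begin{enumerate}
\item[(G)] For time lags $\tau\le1$, the transition density of $\cL$ is bounded above and below by functions of the form $c_1\tau^{-n/2}e^{-c_2|q-y|^2/\tau}$ \cite{Ar}.
\item[(R)] Let $2\le\nu<\infty$, and let $f$ be a weak solution of $\partial_tf\pm(a:\nabla^2f+b'\cdot\nabla f)=g$ in a cylinder, with $b'$ bounded. Away from the parabolic boundary, the $W^{1,2}_\nu$ norm of $f$ is bounded by a constant times the $L^\nu$ norms of $f$ and $g$. The estimate extends to the initial (or terminal) face if $f$ vanishes there. For $\nu>n+2$, the $W^{1,2}_\nu$ norm controls H\"older norms of $f$ and $\nabla f$ \cite{LSU}.
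\end{enumerate}

The unit cylinder at $(r,y)$ is $(r,r+1)\times\{|q-y|<1\}$, restricted to the time interval under discussion. Let $\cS^0$ be the class of functions whose $L^\nu$ norms on unit cylinders in $(s_0,T)$ are $O(\br y^{-k})$, uniformly in $r$, for all $k$, all $\nu<\infty$, and all admissible $s_0,T$. Define $\cS^2$ in the same way with the $W^{1,2}_\nu$ norm. If $f\in\cS^2$, then $f$ and $\nabla f$ are $O(\br q^{-k})$ pointwise.

\begin{lemma}\label{lem:rho}
We have $\rho,j\in\cS^2$. For $s_0\le t<T$, also $|\ln\rho|\le C\br q^2$ and $\int|j|^2/\rho\,dq\le C$.
\end{lemma}

\begin{proof}
By (G) and Lemma \ref{lem:mom}, $ce^{-C|q|^2}\le\rho\le C_k\br q^{-k}$. In nondivergence form, the equation for $\rho$ has a bounded drift and a polynomially bounded zeroth-order coefficient. Treating the zeroth-order term as a source in (R) gives $\rho\in\cS^2$.

Let $Y=\tg j=F\rho-\nabla(\theta\rho)$, so that $Y,\nabla Y\in\cS^0$. The curl
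\begin{align*}
\partial_kY_l-\partial_lY_k=\rho(\partial_kF_l-\partial_lF_k)+F_l\partial_k\rho-F_k\partial_l\rho
\end{align*}
has its gradient in $\cS^0$. Therefore, as distributions and modulo $\cS^0$,
\begin{align*}
\partial_tY_k\equiv-\partial_k(\theta\partial_t\rho)=\partial_k\left(\theta\partial_i(M_{il}Y_l)\right)\equiv\theta M_{il}\partial_i\partial_kY_l\equiv a:\nabla^2Y_k.
\end{align*}
By (R), $Y\in\cS^2$, and hence $j\in\cS^2$.

Since $\nabla\rho=\beta(F\rho-\rho\nabla\theta-Y)$, we get $|\nabla^2\rho|\le C_k\br q^{-k}$. Positivity and Taylor's formula give $0\le\rho-\eta|\nabla\rho|+C_k\eta^2\br q^{-k}$ for $0\le\eta\le1$. Optimizing in $\eta$ yields $|\nabla\rho|^2\le C_k\br q^{-k}\rho$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:back}
Let $s_0\le t<T$, and suppose $|\nabla^if|\le\br q^\ell$ for $0\le i\le3$. Set $u(r,y)=E[f(q_t)|q_r=y]$ for $0\le r\le t$. For every $\nu<\infty$, the $W^{1,2}_\nu$ norm of $\nabla u$ on the unit cylinder at $(r,y)$ in $(0,t)$ is at most $C\br{t-r}^{-2}\br y^{\ell+2}$.
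\end{lemma}

\begin{proof}
Lemma \ref{lem:mom} gives $|u|\le C\br y^\ell$. Apply (R) to $(\partial_r+\cL)(u-f)=-\cL f$, and then to the first spatial derivatives of this equation. This proves the claim when $t-r$ is bounded.

For $T=\infty$ we use Harris' theorem in the form given in \cite{HM}. Suppose a Markov kernel $\mathcal P$ satisfies $\mathcal P\mathcal V\le c_0\mathcal V+C_0$ with $c_0<1$, and a minorization condition on a sufficiently large sublevel set of $\mathcal V$. Then it strictly contracts the seminorm
\begin{align*}
\sup_{y,y'}\frac{|f(y)-f(y')|}{2+\eta\mathcal V(y)+\eta\mathcal V(y')}.
\end{align*}
Both $\eta>0$ and the contraction factor depend only on the constants in these two conditions.

For small $\kappa$, the function $\mathcal V=e^{\kappa\br q}$ satisfies $\cL\mathcal V\le C-c\mathcal V$. Together with (G), this verifies the conditions uniformly for all unit time steps. Hence
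\begin{align*}
|u(r,y)-u(r,0)|\le C\min\left(\br y^\ell,e^{\kappa\br y-c(t-r)}\right)\le C\br{t-r}^{-2}\br y^{\ell+2}.
\end{align*}
By the Markov property and Lemma \ref{lem:mom}, the last bound also holds for $|u(r',y)-u(r,0)|$ when $r'\le r$. Now apply (R) twice as before, to $u$ minus the constant $u(r,0)$.
\end{proof}

\section{Smoothing Uniformly in the Mass}\label{app:smooth}

For a compact time interval $J$, let $\cK(J)$ be the class of functions with $\br x^kR\in L^\infty(J;L^2)$ and $\br x^k\nabla_zR\in L^2(J;L^2)$ for every $k$. For solutions in this class of the equations below, $(\e\partial_t+z\cdot\nabla)R$ lies in $L^2_{t,q}H^{-1}_z$ with every polynomial weight. Mollification in $(t,q)$ commutes with this transport operator. It follows in the usual way that $R$ is continuous in time in weighted $L^2$, and that the chain rule computations below are valid.

\begin{lemma}\label{lem:smooth}
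For each $\ell\ge1$ there are constants $C,K$ with the following property. Let $J_\tau=[t_0-\tau,t_0+\tau]\subset[0,T)$ with $\tau\le1$. Suppose $R\in\cK(J_\tau)$ solves
\begin{align*}
(\partial_t-\cG^*)R=\e^{-1}Ph,
\end{align*}
where $P$ is centered and $\br q^k|P|_*\in L^2_{t,q}$ for all $k$. Put $\varrho=\int R\,dz$ and
\begin{align*}
Z(t)=\|\br q^\ell\varrho\|_{H^{-n-4}}^2+\|\br q^\ell|P|_*\|_2^2+\e^4\|\br x^KR\|_1^2.
\end{align*}
Then
\begin{align}\label{smooth}
\sup_{J_{\tau/2}}\|\br x^\ell R\|_2^2+\e^{-2}\int_{J_{\tau/2}}\|\br x^\ell DR\|_2^2\,dt\le C\tau^{-K}\int_{J_\tau}Z\,dt.
\end{align}
\end{lemma}

The usual energy estimate in $L^2(1/h)$ does not close in a temperature gradient, because $A\ln h$ is cubic in $z$. We therefore add to $h$ a polynomial tail of size $m$. The idea of combining a Gaussian weight with a heavier one goes back to Caflisch \cite{Caf}; see also \cite{GMM}.

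\begin{proof}
{\em Step 1: the weight.} Choose $k\ge2n+4$ with $\lambda k\ge\sup\Tr\gamma+2\ell+3$, and set
\begin{align*}
\omega=\br q^{-2\ell},\qquad w=\br z^{-k}\br x^{-2\ell},\qquad\Omega=\omega h+\e^2w.
\end{align*}
Since $\br z^{-k-2\ell}\omega\le w\le\br z^{-k}\omega$, we have, for every $\eta>0$,
\begin{align}\label{weights}
\Omega\le Cw,\qquad\int w\,dz\le C\omega,\qquad\br z^4\omega h\le\eta w+C_\eta\omega h.
\end{align}
The function $w$ is radial in $z$, so $L^*w=\theta\gamma:\nabla_z^2w+\gamma z\cdot\nabla_zw+w\Tr\gamma$. Also $|z\cdot\nabla w|\le2\ell w$. Hence
\begin{align}\label{tail}
L^*w-\e Aw\le\left(\Tr\gamma+2\ell-\lambda k+C\br z^{-1}\right)w\le-2w+C\omega h.
\end{align}

{\em Step 2: the energy estimate.} Write $R=g\Omega$, and define
\begin{align*}
\cE=\int g^2\Omega\,dx,\qquad\cD=\int\left(\e^{-2}|\nabla_zg|^2\Omega+g^2w\right)dx.
\end{align*}
Using $2g\cG g=\cG g^2-2\e^{-2}\theta\nabla_zg\cdot\gamma\nabla_zg$ and $L^*h=0$, we obtain
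\begin{align*}
\cE'+\frac2{\e^2}\int\theta\nabla_zg\cdot\gamma\nabla_zg\,\Omega=\int g^2\left(L^*w-\e Aw-\omega\partial_th\right)-\frac1\e\int g^2A(\omega h)+\frac2\e\int gPh.
\end{align*}
The function $A(\omega h)$ equals $\omega h$ times an odd cubic with bounded coefficients. We apply \req{ibp} to this cubic and to $P$. For any $\eta>0$, the last two terms are then bounded by
\begin{align*}
\eta\e^{-2}\int|\nabla_zg|^2\omega h+C_\eta\int g^2\br z^4\omega h+C_\eta Z.
\end{align*}
Since $|\partial_th|\le C\br z^2h$, \req{weights} and \req{tail} yield
\begin{align}\label{energy}
\cE'+c\cD\le C\cE+CZ.
\end{align}
Moreover, $DR=\Omega\nabla_zg+\e^2gDw$ and $|Dw|\le C\br zw$. Therefore
\begin{align}\label{control}
\int\frac{R^2}w\le C\cE,\qquad\cE\le C\cD,\qquad\e^{-2}\int\frac{|DR|^2}{\br z^2w}\le C\cD.
\end{align}

{\em Step 3: gain of regularity.} For functions on $\mathbb R\times\mathbb R^{2n}$, Bouchut's estimate \cite{Bou} states that
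\begin{align}\label{bouchut}
\|f\|_{L^2_tH^{1/3}_x}\le C\left(\|f\|_{L^2_{t,q}H^1_z}+\|(\e\partial_t+z\cdot\nabla)f\|_{L^2_{t,q}H^{-1}_z}\right).
\end{align}
We recall the proof, which shows that $C$ does not depend on $\e$. Take the Fourier transform in $(t,q)$, with dual variables $(\kappa_0,\kappa)$. It suffices to consider $|\kappa|\ge1$. Put $y=\e\kappa_0+z\cdot\kappa$, $d=|\kappa|^{2/3}$, and $B=\|\hat f\|_{H^1_z}+\|y\hat f\|_{H^{-1}_z}$. Duality and the one-dimensional trace inequality give, respectively,
\begin{align*}
\int\frac{y^2|\hat f|^2}{y^2+d^2}\,dz\le CB\left(\frac Bd+\frac{|\kappa|}{d^2}\|\hat f\|_2\right),\qquad\int\frac{d^2|\hat f|^2}{y^2+d^2}\,dz\le\frac{Cd}{|\kappa|}B\|\hat f\|_2.
\end{align*}
Adding these, we get $\|\hat f\|_2\le C|\kappa|^{-1/3}B$, which proves \req{bouchut}.

Now let $f=\br q^\ell\br z^nR$. The equation for $R$ reads
\begin{align*}
(\e\partial_t+z\cdot\nabla)R=\e^{-1}L^*R-F\cdot\nabla_zR+Ph.
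\end{align*}
By \req{Lstar}, \req{control}, and $k\ge2n+4$, it follows that
\begin{align}\label{transport}
\|f\|_{L^2_qH^1_z}^2+\|(\e\partial_t+z\cdot\nabla)f\|_{L^2_qH^{-1}_z}^2\le C(\cD+Z).
\end{align}

{\em Step 4: interpolation.} We claim that, for $K$ large and all $0<\eta\le1$,
\begin{align}\label{interp}
\cE\le\eta\left(\cD+\|f\|_{H^{1/3}}^2\right)+C\eta^{-K}Z.
\end{align}
We have $\omega\overline g=\varrho-\e^2\int gw\,dz$. The Gaussian Poincar\'e inequality and \req{weights} therefore give
\begin{align*}
\cE\le C\|\br q^\ell\varrho\|_2^2+C_0\e^2\cD.
\end{align*}
Since $\br q^\ell\varrho=\int\br z^{-n}f\,dz$, its $H^{1/3}$ norm is at most $C\|f\|_{H^{1/3}}$. If $\eta\ge C_0\e^2$, interpolation between $H^{1/3}$ and $H^{-n-4}$ proves \req{interp}.

If $\eta<C_0\e^2$, choose $\nu>2$ with $H^{1/3}(\mathbb R^{2n})\subset L^\nu$, and define $\vartheta\in(0,1)$ by $1/2=\vartheta+(1-\vartheta)/\nu$. For $K$ large, H\"older's and Young's inequalities give
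\begin{align*}
\cE\le\e^{-2}\|w^{-1/2}R\|_2^2&\le C\e^{-2}\|f\|_{H^{1/3}}^{2-2\vartheta}\|\br x^KR\|_1^{2\vartheta}\\
&\le\eta\|f\|_{H^{1/3}}^2+C(\eta\e^2)^{-1/\vartheta}\|\br x^KR\|_1^2.
\end{align*}
In this case $\e^{-2/\vartheta}\le C\e^4\eta^{-2-1/\vartheta}$, so \req{interp} holds again.

{\em Step 5: iteration.} Let $X(r)=\sup_{J_r}\cE+\int_{J_r}\cD\,dt$ and $Z_*=\int_{J_\tau}Z\,dt$. Since $1/\Omega$ grows polynomially, $X(\tau)$ is finite. Take $\tau/2\le r<r'\le\tau$, and put $d=r'-r$ and $r''=(r+r')/2$. Inserting time cutoffs into \req{energy}, and into \req{bouchut} and \req{transport}, gives
\begin{align*}
X(r)\le Cd^{-1}\int_{J_{r''}}\cE\,dt+CZ_*,\qquad\int_{J_{r''}}\|f\|_{H^{1/3}}^2dt\le Cd^{-2}\left(X(r')+Z_*\right).
\end{align*}
Apply \req{interp} with $\eta$ a small multiple of $d^3$. After increasing $K$, we obtain
\begin{align*}
X(r)\le\tfrac12X(r')+C(r'-r)^{-K}Z_*.
\end{align*}
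Iterate this along $r_i=\tau(1-\mu^i/2)$, where $\mu^K=3/4$. The resulting series converges, and gives $X(\tau/2)\le C\tau^{-K}Z_*$. By \req{control}, this proves \req{smooth}.
\end{proof}

\begin{lemma}\label{lem:density}
For $0<t<T$, the law of $x^m_t$ has a density $p^m_t$. It belongs to $\cK(J)$ for every compact $J\subset(0,T)$. For each $\ell$ there is $K$ such that $\|\br x^\ell p^m_t\|_2\le C(t\wedge1)^{-K}$.
\end{lemma}

\begin{proof}
Fix $m$, and suppose first that the initial law has a smooth, compactly supported density. The drift of \req{SDE} has linear growth and bounded divergence. Cut it off and mollify it, keeping these two bounds. Mollify $\theta\gamma$ as well, and add a small Laplacian in $q$ to the generator. The resulting densities are smooth and rapidly decreasing. The elementary $L^2$ estimate with weight $\br x^{2k}$ bounds them in $\cK([0,t+1])$, with constants that depend on $m$ but not on the regularization. By uniqueness for \req{SDE}, they converge weakly to the law of $x^m$. Hence $p^m\in\cK([0,t+1])$.

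Now apply Lemma \ref{lem:smooth} with $R=p^m$, $P=0$, $t_0=t$, and $\tau=t\wedge1$. Since $L^1\subset H^{-n-4}$, Lemma \ref{lem:mom} gives $Z\le C$. The resulting bound, \req{smooth}, depends on the initial law only through its moments. By approximation and weak lower semicontinuity, it extends to general initial laws.
\end{proof}

\section{Homogenization of the Density}\label{app:homog}

We first prove convergence of the position marginal $\rho^m=\int p^mdz$ in a weak norm, at rate $\Delta_m$. Lemma \ref{lem:smooth} then turns this into Theorem \ref{thm:density}. In both steps we mollify a corrector to avoid extra smoothness assumptions, a device also used in \cite{RX}.

\begin{lemma}\label{lem:fisher}
Let $I(t)=\int|Dp^m_t|^2/p^m_t\,dx$. For $0<r<T$,
\begin{align*}
\int_r^{r+1}I\,dt\le C\e^2\left(1+|\ln(r\wedge1)|\right).
\end{align*}
Consequently $\int_r^{r+1}(t\wedge1)^{1/2}I\,dt\le C\e^2$ for $0\le r<T$.
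\end{lemma}

\begin{proof}
Write $p=p^m$. From \req{Lstar},
\begin{align*}
\frac d{dt}\int p\ln\frac ph=-\e^{-2}\int\frac{\theta Dp\cdot\gamma Dp}p-\int p\,(\partial_t+\e^{-1}A)\ln h.
\end{align*}
To justify the integrated form, replace $p\ln p$ by $(p+\eta)\ln(p+\eta)-\eta\ln\eta$ and let $\eta\downarrow0$, using $p\in\cK$ and monotone and dominated convergence.

The polynomial $A\ln h$ is odd and has bounded coefficients. By \req{ibp} and Lemma \ref{lem:mom}, $|\int pA\ln h|\le CI^{1/2}$. The right-hand side above is therefore at most $C-c\e^{-2}I$. The moment bounds give $|\int p\ln h|\le C$ and $\int p\ln p\ge-C$, while Jensen's inequality gives $\int p\ln p\le\ln\|p\|_2^2$. Lemma \ref{lem:density} now proves the first claim. The second follows by summing over dyadic intervals.
\end{proof}

\begin{lemma}\label{lem:weak}
For every $\ell$ and $s_0\le s<T$,
\begin{align*}
\int_s^{s+1}\|\br q^\ell(\rho^m_t-\rho_t)\|_{H^{-n-4}}^2dt\le C\Delta_m^2.
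\end{align*}
\end{lemma}

\begin{proof}
Take $t$, $f$, and $u$ as in Lemma \ref{lem:back}. Define $U$ by \req{U}, with $\tilde v$ the mollification of $v=M^T\nabla u$ in $q$ at scale $\e$. In local $L^\nu$ norms, $\e^{-1}\nabla(v-\tilde v)$ and $\nabla^2\tilde v$ are controlled by $\nabla^2v$, and $\e\partial_t\nabla\tilde v$ is controlled by $\partial_tv$. With $Q$ as in \req{Q}, put
\begin{align*}
k=\ell+n+3,\qquad\kappa(r)=\|\br q^{-k}|Q(r)|_*\|_{4\nu}.
\end{align*}
By Lemma \ref{lem:back}, the $L^{4\nu}$ norm of $\kappa$ on $(r,r+1)\cap(0,t)$ is at most $C_\nu\br{t-r}^{-2}$, uniformly in $\e$.

The coefficients of $U$ are continuous and polynomially bounded. Their first derivatives have local $L^2$ norms of polynomial growth. By Lemma \ref{lem:density}, we may test the equation for $p^m$ against $U$ on $[r_0,t]$, and then let $r_0\downarrow0$. The last term of \req{GU} is bounded pointwise by Lemma \ref{lem:back}. We obtain
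\begin{align}\label{dynkin}
\left|E[U(t,x^m_t)]-E[U(0,x^m_0)]\right|\le\e\int_0^t|E[Q(r,x^m_r)]|\,dr+C\e^2.
\end{align}

Since $Q$ is centered, \req{ibp}, Lemma \ref{lem:mom}, and H\"older's inequality give
\begin{align*}
|E[Q(r,x^m_r)]|\le CI(r)^{1/2}\left(\int|Q|_*^4\,\rho^m_r\,dq\right)^{1/4}\le CI(r)^{1/2}\kappa(r)\,\|\br q^{4k}\rho^m_r\|_{\nu/(\nu-1)}^{1/4}.
\end{align*}
Interpolate the last norm between $L^1$ and $L^2$. By Lemmas \ref{lem:mom} and \ref{lem:density}, it is at most $C(r\wedge1)^{-2K/\nu}$, with $K$ independent of $\nu$. For large $\nu$ we therefore have
\begin{align*}
|E[Q(r,x^m_r)]|\le C\left((r\wedge1)^{1/2}I(r)\right)^{1/2}(r\wedge1)^{-1/3}\kappa(r).
\end{align*}
On each unit interval, apply H\"older's inequality with exponents $2$, $5/2$, and $10$, and use Lemma \ref{lem:fisher}. The factors $\br{t-r}^{-2}$ are summable, so the right-hand side of \req{dynkin} is at most $C\e^2$.

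At time zero, Taylor's formula and Assumption \ref{assump:main} give
\begin{align*}
E[U(0,x^m_0)]&=E[u(0,q_0)]+E\left[\nabla u(0,q_0)\cdot\left(q^m_0+\e M(0,q^m_0)z^m_0-q_0\right)\right]+O(\e^2)\\
&=E[f(q_t)]+O(\Delta_m).
\end{align*}
At time $t$, \req{ibp} gives $|E[v\cdot z^m_t]|\le CI(t)^{1/2}$. Hence, for almost every $t$ and all admissible $f$,
\begin{align*}
\left|E[f(q^m_t)]-E[f(q_t)]\right|\le C\left(\Delta_m+\e I(t)^{1/2}\right).
\end{align*}
Since $H^{n+4}\subset C^3_b$, the same bound holds for $\|\br q^\ell(\rho^m_t-\rho_t)\|_{H^{-n-4}}$. Square it, integrate in $t$, and apply Lemma \ref{lem:fisher}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $P_1=\beta z\cdot j+\rho\xi$. Its coefficients lie in $\cS^2$, by Lemma \ref{lem:rho} and Assumption \ref{assump:main}. Differentiating $\rho h$ and using \req{FP0}, we find
\begin{align*}
Ap^{(0)}=-h(\beta z\cdot\tg j+\rho\phi)=L^*p^{(1)}.
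\end{align*}
Define $B$ by $Bh=\partial_tp^{(0)}+Ap^{(1)}$, that is,
\begin{align*}
B=-\nabla\cdot j+\rho\,\partial_t\ln h+AP_1+P_1A\ln h.
\end{align*}
This polynomial is even. It is centered, because $\int zp^{(1)}dz=j$ and $\partial_t\rho+\nabla\cdot j=0$. Each coefficient of $B$ is $O(\br q^{-k})$ for all $k$, has its gradient in $\cS^0$, and has its time derivative in $\cS^0+\nabla\cdot\cS^0$.

Let $\tilde B$ be obtained by mollifying these coefficients in $q$ at scale $\e$. Then the coefficients of $\e^{-1}(B-\tilde B)$, $\nabla\tilde B$, and $\e\partial_t\tilde B$ are bounded in $\cS^0$, uniformly in $\e$. Set
\begin{align*}
p^{(2)}=h\,(L^\dagger)^{-1}\Big(\tilde B-\overline{\tilde B}\Big),\qquad R=p^m-p^{(0)}-\e p^{(1)}-\e^2p^{(2)}.
\end{align*}
The function $p^{(2)}$ is even in $z$, and is $O(\br x^{-k})$ for all $k$, uniformly in $\e$. We have
\begin{align*}
-(\partial_t-\cG^*)R=h\Big(B-\tilde B-\overline{B-\tilde B}\Big)+\e\left(\partial_tp^{(1)}+Ap^{(2)}\right)+\e^2\partial_tp^{(2)}.
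\end{align*}
Every term on the right has zero integral in $z$. The right-hand side therefore equals $\e Q'h$, where $Q'$ is centered and its coefficients are bounded in $\cS^0$.

Apply Lemma \ref{lem:smooth} with $P=-\e^2Q'$, $\tau=\min(s_0/2,1)$, and $t_0=t\in[s_0,T)$. Here $\varrho=\rho^m-\rho$ and $\|\br x^KR\|_1\le C$. Lemma \ref{lem:weak} thus gives $\int_{J_\tau}Z\,dt\le C\Delta_m^2$, and so
\begin{align}\label{final}
\|\br x^\ell R_t\|_2^2+\e^{-2}\int_{t-\tau/2}^{t+\tau/2}\|\br x^\ell DR_r\|_2^2\,dr\le C\Delta_m^2.
\end{align}
The first term, together with the bound on $p^{(2)}$, proves \req{strong}.

Finally, let $P$ be an odd cubic with bounded coefficients. By parity and \req{ibp},
\begin{align*}
\left|\int P\left(\e^{-1}p^m-p^{(1)}\right)dx\right|=\e^{-1}\left|\int PR\,dx\right|\le C\e^{-1}\|\br x^{n+3}DR\|_2.
\end{align*}
Cover $[s,t]$ by at most $C(1+t-s)$ intervals of length $\tau$, and use the second term of \req{final} on each. This proves \req{odd}.
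\end{proof}

\end{document}
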